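\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ini}{in}
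\DeclareMathOperator{\HF}{HF}

\begin{document}

\title{The $p$-norm distance degree of an arbitrary variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubjas, Kuznetsova and Sodomaco expressed the $p$-norm distance degree of a projective variety through its polar classes, assuming that a generalized conormal variety is irreducible and avoids the diagonal. We prove a polar class formula, with an explicit nonnegative correction term, for every affine or projective variety and every integer $p\ge2$. It shows that the first assumption can be dropped and that the second is equivalent to the vanishing of the correction. We also give Euler characteristic formulas that need neither smoothness nor transversality. Finally, we prove that the degree always lies between the values of the polar polynomial at $p-2$ and $p-1$. We characterize equality in the upper bound for all $p$, and in the lower bound for $p\ge3$.
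\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\ge2$ and put $q(x)=x_1^p+\dots+x_n^p$. For even $p$, a point of a real variety $X^\R\subset\R^n$ that is nearest to a data point $u$ in the $p$-norm solves
\[
\min_{x\in X^\R}\ q(x-u)\,.
\]
For odd $p$ one solves several problems of this shape, which differ by signs. Their algebraic complexity is measured by the \emph{$p$-norm distance degree} $\deg_p(X)$ of an irreducible complex variety $X\subset\C^n$. This is the number of critical points of $q(x-u)$ on the smooth locus $X_\sm$ for general $u$; see \cite{KKS} and the earlier paper \cite{FS}. We write $\Deg_p(X)$ for the count with multiplicities. The two numbers agree unless $X$ is a cylinder along a coordinate axis, and in that case they differ by an explicit power of $p-1$ (Lemma~\ref{lem:mult}). The degree of a projective variety means that of its affine cone.

Let $X\subset\PP^{n-1}$ have dimension $m$ and polar classes $\delta_k(X)$. We call $B_X(t)=\sum_k\delta_k(X)t^{k+1}$ its \emph{polar polynomial}. Let $\cN_X^{(p-1)}\subset\PP^{n-1}\times\PP^{n-1}$ be the closure of the set of pairs $(x,y)$ with $x\in X_\sm$ and $(y_1^{p-1},\dots,y_n^{p-1})\perp T_xX$. Kubjas, Kuznetsova and Sodomaco \cite[Theorem 5.4]{KKS} obtained the formula
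\begin{equation}\label{eq:KKS}
\Deg_p(X)=B_X(p-1)
\end{equation}
when $\cN_X^{(p-1)}$ is irreducible and disjoint from the diagonal $\Delta$. The second condition is a transversality condition between $X$ and the Fermat hypersurface $Q=\V(q)\subset\PP^{n-1}$. It fails for some of the most basic models.

\begin{example}\label{ex:intro}
Let $X\subset\PP^3$ be the surface of $2\times2$ matrices of rank one, with the entrywise $4$-norm. Here $B_X(t)=2t+2t^2+2t^3$, so \eqref{eq:KKS} would give $78$ critical points. But $X$ is tangent to $Q$ at $16$ points, and Corollary~\ref{cor:isolated} shows that the correct number is $62$.
\end{example}

We remove all assumptions from \eqref{eq:KKS}. For every projective variety $X$ we prove
\begin{align}
\Deg_p(X)&=\sum_k(p-1)^{k+1}\delta_k(X)-\sum_k\left[(p-1)^{k+1}-(p-2)^{k+1}\right]\delta_k(Z_X)\label{eq:intro-polar}\\
&=\sum_k(p-2)^{k+1}\delta_k(X)+(-1)^m\chi\big(\Eu_X|_{X\setminus(Q\cup G)}\big)\,.\label{eq:intro-euler}
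\end{align}
Here $Z_X$ is an explicit effective cycle whose support is the locus where $X$ is tangent to $Q$, the function $\Eu_X$ is the local Euler obstruction, and $G$ is a general hypersurface of degree $p-1$. Formula \eqref{eq:intro-polar} is a special case of Theorem~\ref{thm:main}, which covers all affine varieties. For these, $B_X$ is formed from the bidegrees of the affine conormal variety, and we obtain the sharp bounds
\[
B_X(p-2)\le\Deg_p(X)\le B_X(p-1)\,.
\]
A projective variety attains the upper bound exactly when $\cN_X^{(p-1)}\cap\Delta=\emptyset$. For $p\ge3$ it attains the lower bound exactly when $X\subset Q$.

The authors of \cite{KKS} expected a version of their Euler characteristic formula \cite[Proposition 5.14]{KKS} to hold without transversality. Formula \eqref{eq:intro-euler} is such a version. Their formula itself does not extend unchanged for any $p\ge3$ (Corollary~\ref{cor:isolated}).

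The closest earlier work concerns $p=2$, where \eqref{eq:KKS} is \cite[Theorem 5.4]{DHOST}. In that case the first sum in \eqref{eq:intro-euler} vanishes, and the formula is due to Aluffi and Harris \cite{AH} for smooth $X$ and to Maxim, Rodriguez and Wang \cite{MRWproj} in general. The latter authors also expressed $B_X(1)-\deg_2(X)$ through vanishing cycles, for smooth projective varieties in \cite{MRWdefect} and for singular ones in \cite{MRWsing}. Formula \eqref{eq:intro-polar} is the counterpart of their result for all $p$. The bidegrees of affine conormal varieties were studied in \cite{MRWW}, where analogous work on $p$-norms is suggested. For varieties with smooth projective closure, upper bounds of the above shape on the number of critical points of a polynomial appear in \cite{SS}.

The obstacle for $p\ge3$ is the following. If $p=2$, then $q(x-u)$ is $q$ plus a general linear function, up to a constant. If $p\ge3$, the translates of $q$ form a very small family among the polynomials with leading form $q$. We show that on every variety they nevertheless have as many critical points as a general such polynomial.

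Section~\ref{sec:weighted} treats intersections with graphs of polynomial maps and their behavior under Gr\"obner degeneration. In Section~\ref{sec:infinity} we prove a gradient inequality at infinity and deduce the statement about translates. Section~\ref{sec:polar} contains the polar class formula. Section~\ref{sec:euler} contains the Euler characteristic formulas, the lower bound, and an application to tensors of rank one.

\section{Weighted degrees and initial ideals}\label{sec:weighted}

Varieties are complex, closed and irreducible unless stated otherwise. We use coordinates $(x,w)$ or $(x,\xi)$ on $\C^n\times\C^n$, and $|\cdot|$ is the Hermitian norm.

\subsection{Intersections with graphs}
For an integer $t\ge0$, let $\cP_t$ be the space of polynomial maps $\C^n\to\C^n$ of degree at most $t$. Denote the graph of $P\in\cP_t$ by $\Gamma_P$. If $M\subset\C^n\times\C^n$ is a variety of dimension $n$ and $M\cap\Gamma_P$ is finite, let $M\cdot\Gamma_P$ be the sum of the intersection multiplicities. We use conservation of number in the following form. If $M\cap\Gamma_{P_0}$ is finite and has no point with $|x|=R$, then the sum of the multiplicities of $M\cap\Gamma_P$ in $\{|x|<R\}$ is constant for $P\in\cP_t$ close to $P_0$.

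\begin{lemma}\label{lem:general}
Let $M'\subsetneq M$ be Zariski closed. Let $\mathcal W\subset\cP_t$ be a linear subspace and $U\subset\C^n$ a Zariski open set such that $\{P(x)\mid P\in\mathcal W\}=\C^n$ for all $x\in U$. Then, over $U$, the graph of a general $P\in\mathcal W$ meets $M$ transversally in a constant finite number of smooth points, none of them in $M'$.
\end{lemma}

\begin{proof}
The pairs $((x,w),P)\in M\times\mathcal W$ with $x\in U$ and $w=P(x)$ form an affine bundle of rank $\dim\mathcal W-n$ over an open subset of $M$. The part over $M'\cup M_\sing$ has dimension less than $\dim\mathcal W$. Apply generic smoothness to the projection of the remaining part to $\mathcal W$.
\end{proof}

\begin{definition}
Put $D_M(t)=M\cdot\Gamma_P$ for general $P\in\cP_t$. Let $b_i(M)$ be the number of points of $M\cap(A\times A')$, where $A,A'\subset\C^n$ are general affine subspaces of codimensions $i$ and $n-i$. Put $B_M(t)=\sum_ib_i(M)t^i$. We extend $D$ and $B$ linearly to cycles of dimension $n$.
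\end{definition}

\begin{lemma}\label{lem:conic}
If $M$ is stable under scaling of $w$, then $D_M(t)=B_M(t)$ for all integers $t\ge0$.
\end{lemma}

\begin{proof}
Take general polynomials $P_0,\dots,P_n$ of degree $t$ and put $P=(P_1,\dots,P_n)$. Their homogenizations define a morphism $\PP^n\to\PP^n$. Its graph has class $\sum_it^i\eta_1^i\eta_2^{n-i}$, where $\eta_1,\eta_2$ are the hyperplane classes of $\PP^n\times\PP^n$. The family of these graphs is stable under $\mathrm{PGL}_{n+1}\times\mathrm{PGL}_{n+1}$. By Kleiman's theorem, a general graph therefore meets the closure of $M$ in $B_M(t)$ distinct points, all of them in $M$. They correspond to the $x\in\C^n$ with $P_0(x)\ne0$ and $(x,P(x)/P_0(x))\in M$. By hypothesis the last condition means $(x,P(x))\in M$. This has $D_M(t)$ solutions, and a general $P_0$ vanishes at none of them.
\end{proof}

The \emph{affine conormal variety} of $X\subset\C^n$ is
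\[
\Lambda_X=\overline{\{(x,\xi)\mid x\in X_\sm,\ \xi\perp T_xX\}}\,.
\]
It is irreducible of dimension $n$, and the form $\sum_i\xi_i\,dx_i$ vanishes on it. We put $B_X=B_{\Lambda_X}$; the coefficients are the bidegrees of \cite{MRWW}. Note that $B_{\{0\}}=1$.

If $X\subset\PP^{n-1}$ is projective of dimension $m$, we denote its affine cone by $\widehat X$ and put $\Lambda_X=\Lambda_{\widehat X}$. Then $b_0(\Lambda_X)=0$ and $b_{k+1}(\Lambda_X)=\delta_k(X)$, so $B_X$ is the polar polynomial of the introduction. (For $X=\PP^{n-1}$ this is a convention.) Its coefficients are nonnegative and $\delta_m(X)=\deg X$, so it is strictly increasing on $[0,\infty)$.

\subsection{A family of initial ideals}
Let $S=\C[x,w]$, and let $I\subset S$ be the ideal of a variety $M$ of dimension $n$. For real $t\ge0$, let $\operatorname{wt}_t$ be the grading in which each $x_i$ has weight $1$ and each $w_i$ has weight $t$. Let $\ini_tI$ be the ideal generated by the parts of highest weight of the elements of $I$. We need three standard facts; see \cite[Chapter 1]{St} and \cite[Theorem 15.17]{Ei}.
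\begin{enumerate}
\item[(G1)] Outside a finite set of rational numbers, $t\mapsto\ini_tI$ is locally constant on $(0,\infty)$.
\item[(G2)] Suppose that $\ini_tI=J$ for all $t\in(\alpha,\beta)$, where $0\le\alpha<\beta<\infty$. Then $J$ is bihomogeneous. It is generated by the parts of highest degree in $w$ of the elements of $\ini_\alpha I$, and also by the parts of lowest degree in $w$ of the elements of $\ini_\beta I$.
\item[(G3)] If $t=a/b$ with positive integers $a,b$, then $\ini_tI$ defines the fiber over $s=0$ of
\[
\mathcal M=\overline{\{(s^bx,s^aw,s)\mid(x,w)\in M,\ s\in\C^*\}}\,.
\]
In particular, $\V(\ini_tI)$ has pure dimension $n$.
\end{enumerate}
We write $[J]$ for the cycle of the scheme defined by $J$.

\begin{proposition}\label{prop:piecewise}
The function $D_M$ extends from the nonnegative integers to $[0,\infty)$ in such a way that, for all $J,\alpha,\beta$ as in \textup{(G2)},
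\[
D_M(t)=B_{[J]}(t)\qquad\text{for all }t\in[\alpha,\beta]\,.
\]
\end{proposition}

\begin{proof}
Let $K\subset S$ be an ideal whose variety has pure dimension $n$. For $t>0$, let $\HF_K^t(k)$ be the dimension of the image in $S/K$ of the polynomials with $\operatorname{wt}_t\le k$. Put
\[
v_K(t)=\lim_{k\to\infty}n!\,t^nk^{-n}\HF_K^t(k)\,.
\]
To see that the limit exists, take a term order that refines $\operatorname{wt}_t$, so that $\HF_K^t$ counts standard monomials. These form a finite disjoint union of sets, each consisting of a fixed monomial times all monomials in a set of at most $n$ variables. A set with $i$ of the variables $x$ and $n-i$ of the variables $w$ contributes $t^i$ to the limit, and a set with fewer than $n$ variables contributes $0$. If $K$ is bihomogeneous, one set of standard monomials serves for all $t$, so $v_K$ is a polynomial.

Let $t\ge1$ be an integer, and embed $\C^{2n}$ by the nonconstant monomials of weight at most $t$. Every monomial of weight at most $kt$ is a product of at most $k$ of these. Thus the image of the scheme of $K$ has affine Hilbert function $k\mapsto\HF_K^t(kt)$, and its degree is $v_K(t)$. A general affine subspace of codimension $n$ pulls back to the graph of a general $P\in\cP_t$. Hence $v_K(t)=D_{[K]}(t)$.

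We may therefore extend $D_M$ by setting $D_M(t)=v_I(t)$ for $t>0$. By Lemma~\ref{lem:conic}, the polynomials $v_J$ and $B_{[J]}$ agree at all positive integers, so they are equal. For $t\in[\alpha,\beta]$ with $t>0$ we have $\HF^t_I=\HF^t_{\ini_tI}=\HF^t_J$. At the endpoints, the second equality holds by (G2), because passing to initial parts preserves the dimension of each $\operatorname{wt}_t$-graded piece. This proves the claim for $t>0$.

It remains to treat $t=\alpha=0$. The number $D_{[K]}(0)$ is the rank of $S/K$ over $\C[w]$. The module $S/\ini_0I$ is the associated graded module of $S/I$ for a filtration by $\C[w]$-submodules, so it has the same rank. Its graded pieces are finitely generated over $\C[w]$. By (G2), filtering them by the degree in $w$ gives the corresponding pieces of $S/J$. This preserves their Hilbert functions and hence their ranks. So $D_M(0)=D_{[J]}(0)=B_{[J]}(0)$.
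\end{proof}

The next lemma is an instance of the classical fact that limits of Lagrangian varieties are Lagrangian; compare \cite{Gi}.

\begin{lemma}\label{lem:lagrangian}
Suppose that $\omega=\sum_idw_i\wedge dx_i$ vanishes on $M_\sm$, and let $J$ be as in \textup{(G2)}. Then each component of $\V(J)$ is $\Lambda_{\{0\}}$ or $\Lambda_Z$ for a projective variety $Z\subset\PP^{n-1}$.
\end{lemma}

\begin{proof}
Let $L$ be a component, and form $\mathcal M$ as in (G3) for a rational $t\in(\alpha,\beta)$. The form $\omega$ vanishes on the fibers over $s\ne0$, so $\omega\wedge ds=0$ on $\mathcal M_\sm$. On the normalization of $\mathcal M$, choose a divisor that dominates $L$. Near a general point of this divisor we have $s=\tau^k$, where $\tau$ is a local analytic equation for it. Then $\omega\wedge d\tau=0$. So $\omega$ vanishes on the divisor, and hence on $L_\sm$.

Since $J$ is bihomogeneous, $L$ is stable under scaling $x$ and $w$ separately. Contracting $\omega$ with $\sum_iw_i\partial_{w_i}$ shows that $\sum_iw_i\,dx_i$ vanishes on $L_\sm$. Let $C$ be the projection of $L$ to the first factor, which is a closed cone. Generic smoothness of $L\to C$ gives $L\subset\Lambda_C$, and both varieties have dimension $n$.
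\end{proof}

\section{Critical points at infinity}\label{sec:infinity}

Fix a variety $X\subset\C^n$ and write $\Lambda=\Lambda_X$. For a polynomial $F$, put $\mu(F)=\Lambda\cdot\Gamma_{\nabla F}$ whenever this intersection is finite. Over $X_\sm$, the intersection consists of the critical points of $F$, and the multiplicities are their Milnor numbers. Define
\[
\Deg_p(X)=\mu\big(q(x-u)\big)\qquad\text{for general }u\in\C^n\,.
\]

\begin{lemma}\label{lem:mult}
Let $\kappa$ be the number of standard basis vectors $e_i$ with $X+\C e_i=X$. For general $u$, the intersection that defines $\Deg_p(X)$ is finite and lies over $X_\sm$, and all its points have multiplicity $(p-1)^\kappa$. Thus $\Deg_p(X)=(p-1)^\kappa\deg_p(X)$.
\end{lemma}

\begin{proof}
The function $\xi_i$ vanishes on $\Lambda$ if and only if $e_i$ is everywhere tangent to $X_\sm$, that is, if and only if $X+\C e_i=X$. Suppose that $\kappa=0$. Then the points of $\Lambda$ with $x\in X_\sing$ or $\xi_1\cdots\xi_n=0$ form a proper closed subset $\Lambda'$. The map $\rho(x,u)=(x,\nabla q(x-u))$ is finite, and it is \'etale over $\{\xi_1\cdots\xi_n\ne0\}$. Hence $\dim\rho^{-1}(\Lambda')<n$, and $\rho^{-1}(\Lambda\setminus\Lambda')$ is smooth of dimension $n$. Our intersection is the fiber of $\rho^{-1}(\Lambda)$ over $u$, so the claim follows from generic smoothness.

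In general, $X=X'\times\C^\kappa$ after permuting coordinates, and the first case applies to $X'$. Each of the other $\kappa$ coordinates contributes the equation $(x_i-u_i)^{p-1}=0$.
\end{proof}

Multiplicities are already needed in \eqref{eq:KKS}. The line $x_1=0$ in $\PP^2$ satisfies its hypotheses and has a single critical point, while $B_X(p-1)=(p-1)^2$.

A linear space of forms is \emph{base point free} if the origin is their only common zero. The following inequality is the main step of the paper. It is a quantitative form, on a singular variety, of tameness in the sense of Broughton \cite{Br}. For $X=\C^n$, the idea that two leading forms in suitable position determine the number of critical points appears in \cite{ALM}.

\begin{proposition}\label{prop:gradient}
Let $h$ be any polynomial, and let $W$ be a base point free space of forms of degree $e\ge1$. For general $g\in W$ there are $c,R>0$ such that
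\begin{equation}\label{eq:gradient}
|\nabla h(x)+\nabla g(x)-\xi|\ge c\,|x|^{e-1}\qquad\text{for all }(x,\xi)\in\Lambda\text{ with }|x|\ge R\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_N$ be a basis of $W$ and put $F(x,a)=h(x)+\sum_la_lg_l(x)$. If the conclusion fails for $a\in\C^N$, there is a sequence in $\Lambda$ with $|x|\to\infty$ and $|\nabla_xF-\xi|=o(|x|^{e-1})$. Along a subsequence, one fixed coordinate of $x$ has the largest modulus. It is enough to show that the parameters $a$ for which this happens with the coordinate $x_1$ are not Zariski dense.

The functions
\[
s=\frac1{x_1}\,,\qquad z=\frac{x}{x_1}\,,\qquad\zeta=\frac{\nabla_xF-\xi}{x_1^{e-1}}\,,\qquad a
\]
embed $\Omega=\{(x,\xi,a)\in\Lambda\times\C^N\mid x_1\ne0\}$ as a locally closed subset of an affine space. Let $\overline\Omega$ be its closure and put $\Sigma=\overline\Omega\cap\{s=0,\ \zeta=0\}$. The parameters in question lie in the image of $\Sigma$ in $\C^N$. Assume, for contradiction, that this image is dense.

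In the normalized blowup of $\overline\Omega$ along $\Sigma$, the preimage of $\Sigma$ is a divisor. One of its components $E$ dominates $\C^N$. At a general point of $E$, both $E$ and the blowup are smooth, and $E\to\C^N$ is a submersion. So there are local analytic coordinates that include $a_1,\dots,a_N$ and an equation $\tau$ of $E$. Let $\nu$ be the order of vanishing along $E$, and let $k=\nu(s)>0$. Since $z$ is regular and $\zeta$ vanishes on $E$,
\begin{equation}\label{eq:orders}
\nu(x_i)\ge-k\,,\qquad\nu\Big(\frac{\partial F}{\partial x_i}-\xi_i\Big)>-k(e-1)\,.
\end{equation}
Since $\sum_i\xi_i\,dx_i$ vanishes on $\Lambda$, we have on $\Omega$
\begin{equation}\label{eq:dF}
dF=\sum_i\Big(\frac{\partial F}{\partial x_i}-\xi_i\Big)dx_i+\sum_lg_l(x)\,da_l\,.
\end{equation}

The vector fields $\tau\partial_\tau$ and $\partial_{a_l}$ of the local coordinates do not decrease $\nu$. Evaluating \eqref{eq:dF} on $\tau\partial_\tau$ and using \eqref{eq:orders} gives $\nu(\tau\partial_\tau F)>-ke$. The operator $\tau\partial_\tau$ preserves the order of a pole, so $\nu(F)>-ke$. Evaluating \eqref{eq:dF} on $\partial_{a_l}$ now gives $\nu(g_l(x))>-ke$. Thus every $g_l(z)=s^eg_l(x)$ vanishes on $E$. This is impossible, because $z_1=1$ and $W$ is base point free.
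\end{proof}

For a polynomial $h$ and an integer $e\ge1$, put
\[
M_h=\{(x,\xi-\nabla h(x))\mid(x,\xi)\in\Lambda\}\,,\qquad N_e(h)=D_{M_h}(e-1)\,.
\]
Then $\mu(h+g)=M_h\cdot\Gamma_{\nabla g}$, and $N_e(0)=B_X(e-1)$ by Lemma~\ref{lem:conic}.

\begin{corollary}\label{cor:count}
Let $h$, $e$ and $W$ be as in Proposition~\ref{prop:gradient}.
\begin{enumerate}
\item For general $g\in W$ and every polynomial $f$ of degree less than $e$, we have $\mu(h+g+f)=N_e(h)$.
\item For a general polynomial $g$ of degree at most $e$, the function $h+g$ has exactly $N_e(h)$ critical points on $X_\sm$, and they are nondegenerate.
\item For every polynomial $g$ of degree at most $e$, the function $h+g$ has at most $N_e(h)$ nondegenerate critical points on $X_\sm$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $c,R$ as in \eqref{eq:gradient}. After enlarging $R$, every $P\in\cP_{e-1}$ close to $\nabla(g+f)$ satisfies $|P(x)-\nabla g(x)|<c|x|^{e-1}$ for $|x|\ge R$. Then $M_h\cap\Gamma_P$ lies in $\{|x|<R\}$. It is a bounded algebraic set, hence finite. By conservation of number, $M_h\cdot\Gamma_P$ is constant near $\nabla(g+f)$. It therefore equals its value $N_e(h)$ at a general $P$.

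(2) Apply (1) to the space of all forms of degree $e$, and Lemma~\ref{lem:general} to the space of gradients of polynomials of degree at most $e$.

(3) Nondegenerate critical points persist under small changes of $g$, so this follows from (2).
\end{proof}

\begin{theorem}\label{thm:translate}
For every variety $X\subset\C^n$ we have $\Deg_p(X)=N_{p-1}(q)=D_{M_q}(p-2)$. In other words, $\Deg_p(X)$ is the number of critical points on $X_\sm$ of a general polynomial with leading form $q$.
\end{theorem}

\begin{proof}
Write $q(x-u)=q(x)-\sum_iu_i\,\partial_iq(x)+f(x)$ with $\deg f<p-1$. The partial derivatives of $q$ span a base point free space, so Corollary~\ref{cor:count} applies.
\end{proof}

\section{The polar class formula without transversality}\label{sec:polar}

Let $X\subset\C^n$ be a variety, and let $I$ be the ideal of $M_q$. It is obtained from the ideal of $\Lambda_X$ by substituting $\xi_i=w_i+px_i^{p-1}$. By (G1), there are rational numbers
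\[
p-2=t_0<t_1<\dots<t_r=p-1
\]
such that $\ini_tI$ is a fixed ideal $J_j$ on each interval $(t_{j-1},t_j)$. We take $r$ minimal. This construction is analogous to the computation of the slopes of a $D$-module \cite{ACG}. The substitution preserves $\omega$, so Lemma~\ref{lem:lagrangian} gives
\[
[J_j]=m_j\,\Lambda_{\{0\}}+\sum_Zn_{j,Z}\,\Lambda_Z\,,
\]
where the coefficients are nonnegative integers and $Z$ runs over finitely many subvarieties of $\PP^{n-1}$.

\begin{definition}
The \emph{tangency cycles} of $X$ are $Z_j=\sum_Zn_{j,Z}\,Z$ for $j=1,\dots,r$. Their polar classes are $\delta_k(Z_j)=\sum_Zn_{j,Z}\,\delta_k(Z)$. The \emph{tangency locus} $T(X)\subset\PP^{n-1}$ is the set of limits of $[x]$ along sequences $(x,\xi)\in\Lambda_X$ with
\[
|x|\to\infty\qquad\text{and}\qquad|\xi-\nabla q(x)|=o(|x|^{p-1})\,.
\]
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
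For every variety $X\subset\C^n$ and every integer $p\ge2$,
\begin{equation}\label{eq:main}
\Deg_p(X)=B_X(p-1)-\sum_{j=1}^r\sum_k\big(t_j^{k+1}-t_{j-1}^{k+1}\big)\,\delta_k(Z_j)\,.
\end{equation}
Each $Z_j$ is supported in $T(X)$, the support of $Z_r$ equals $T(X)$, and $T(X)\subset Q$. In particular $\Deg_p(X)\le B_X(p-1)$, with equality if and only if $T(X)=\emptyset$.
\end{theorem}

\begin{proof}
Write $M=M_q$. By Theorem~\ref{thm:translate}, $D_M(t_0)=\Deg_p(X)$. The map $P\mapsto P+\nabla q$ is a translation of $\cP_{p-1}$, so $D_M(t_r)=D_{\Lambda_X}(p-1)=B_X(p-1)$. Proposition~\ref{prop:piecewise} gives
\[
D_M(t_j)-D_M(t_{j-1})=B_{[J_j]}(t_j)-B_{[J_j]}(t_{j-1})\,,\qquad\text{where }B_{[J_j]}(t)=m_j+\sum_k\delta_k(Z_j)\,t^{k+1}\,.
\]
Summing over $j$ proves \eqref{eq:main}.

Let $[z]$ lie in the support of $Z_j$, and choose a rational $t=a/b\in(t_{j-1},t_j)$. By (G3), the point $(z,0)$ is a limit of points $(s^bx,s^aw)$ with $(x,w)\in M$ and $s\to0$. Then $|x|\to\infty$, $[x]\to[z]$ and $|w|=o(|x|^t)$. Hence $[z]\in T(X)$.

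Conversely, let $[z]\in T(X)$. Take a sequence as in the definition and scalars $s\to0$ with $sx\to z$. For $w=\xi-\nabla q(x)$ we have $(sx,s^{p-1}w)\to(z,0)$, so every $f\in\ini_{p-1}I$ vanishes at $(z,0)$. The part of $f$ of lowest degree in $w$ either has positive degree in $w$ or equals $f(x,0)$. In both cases it vanishes at $(z,0)$. By (G2) we get $(z,0)\in\V(J_r)$, so $[z]$ lies in the support of $Z_r$.

Along the same sequence, $(sx,s^{p-1}\xi)\to(z,\nabla q(z))$. Hence this point is a zero of $\ini_{p-1}I(\Lambda_X)$. The ideal $I(\Lambda_X)$ is homogeneous in $\xi$, so $\ini_tI(\Lambda_X)$ does not depend on $t$. By Lemma~\ref{lem:lagrangian}, its variety is a union of conormal varieties of cones, and $x\cdot\xi$ vanishes on these. Therefore $p\,q(z)=z\cdot\nabla q(z)=0$.

The last assertion holds because polar polynomials of projective varieties are strictly increasing on $[0,\infty)$.
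\end{proof}

For projective varieties there is only one tangency cycle.

\begin{corollary}\label{cor:projective}
Let $X\subset\PP^{n-1}$ be any variety. Then $r=1$, and $[J_1]$ is the cycle of the normal cone of $\Lambda_X\cap\Gamma_{\nabla q}$ in $\Lambda_X$. Formula \eqref{eq:intro-polar} holds with $Z_X=Z_1$. Moreover,
\[
\Deg_p(X)=\sum_k(p-1)^{k+1}\delta_k(X)\qquad\text{if and only if}\qquad\cN_X^{(p-1)}\cap\Delta=\emptyset\,.
\]
\end{corollary}

\begin{proof}
The ideal $I$ is homogeneous for $\operatorname{wt}_{p-1}$. So for every $t<p-1$, the ideal $\ini_tI$ is generated by the parts of lowest degree in $w$ of the elements of $I$. This is the ideal of the normal cone of $M_q\cap\{w=0\}$ in $M_q$.

As $\Lambda_X$ is closed and stable under both scalings, $T(X)=\{[z]\mid(z,\nabla q(z))\in\Lambda_X\}$. The map $(x,y)\mapsto(x,\nabla q(y))$ is open, so taking preimages commutes with taking closures. Thus the affine cone over $\cN_X^{(p-1)}$ is the preimage of $\Lambda_X$, and $T(X)$ is the projection of $\cN_X^{(p-1)}\cap\Delta$. Now apply Theorem~\ref{thm:main}.
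\end{proof}

The irreducibility assumption in \cite{KKS} is a real restriction: for a general hyperplane, $\cN_X^{(p-1)}$ has $(p-1)^{n-1}$ components. The next example shows that fractional values $t_j$ occur for affine varieties.

\begin{example}
Let $p$ be odd, and let $X\subset\C^2$ be the parabola $\tau\mapsto(\tau^2+\tau,-\tau^2)$. Then $B_X(t)=1+2t$. Write $\tau=x_1+x_2$ and $v=w_1-w_2$. A Gr\"obner basis computation gives $r=2$, $t_1=p-\frac32$ and
\[
J_1=\langle\tau^2,\ \tau v,\ \tau x_2^{p-1},\ x_2^{2p-2}\rangle\,,\qquad J_2=\langle\tau^2,\ \tau v,\ \tau x_2^{p-1},\ x_2v^2\rangle\,.
\]
So $Z_1=0$, and $Z_2$ is twice the point $[1:-1]$. Formula \eqref{eq:main} gives $\Deg_p(X)=(2p-1)-2\cdot\frac12=2p-2$. This agrees with a direct count, since $q(x-u)$ restricts to a polynomial of degree $2p-1$ in $\tau$.
\end{example}

\section{\texorpdfstring{$p$}{p}-norm distance degrees and Euler characteristics}\label{sec:euler}

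For a reduced variety $Y$ of pure dimension, possibly reducible, $\Eu_Y$ denotes MacPherson's local Euler obstruction. It equals $1$ on $Y_\sm$, is additive over components, is constant on Whitney strata, and depends only on the analytic germ of $Y$. We write $\chi(\Eu_Y|_U)$ for the Euler characteristic of $U$ weighted by $\Eu_Y$.

Let $Y\subset\C^N$ be closed. Choose a Whitney stratification of its closure $\overline Y\subset\PP^N$ in which $Y$ is a union of strata. Call a hyperplane \emph{transversal} if it is transversal to all strata. We use the following result of Seade, Tib\u ar and Verjovsky.

\begin{theorem}[{\cite[Eq.~(2)]{STV}; see \cite[Theorem 2.1 and Remark 2.2]{MRWproj}}]\label{thm:STV}
If $Y$ has pure dimension $d$ and $H$ is a transversal hyperplane, then a general linear function has $(-1)^d\chi(\Eu_Y|_{Y\setminus H})$ critical points on $Y_\sm$.
\end{theorem}

In \cite{STV} the hyperplane is general. The form above follows because the transversal hyperplanes form a Zariski open set, on which the Euler characteristic is constant by Thom's isotopy lemma. By Bertini's theorem, a general member of a linear system of hyperplanes is transversal to every stratum that contains no base point of the system.

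\begin{theorem}\label{thm:affine}
Let $X\subset\C^n$ be any variety of dimension $d$. For general $(u,c)\in\C^n\times\C$,
\[
\Deg_p(X)=(-1)^d\chi\big(\Eu_X|_{X\setminus\{q(x-u)=c\}}\big)\,.
\]
\end{theorem}

For $p=2$ this is proved in \cite{MRWmulti}. For smooth $X$ it is stated in \cite[Proposition 5.17]{KKS}. The argument given there applies a theorem on general linear functions to a special family of them, and the proof below justifies that step.

\begin{proof}
Use homogeneous coordinates $y_*$ and $y_\alpha$, $|\alpha|\le p-1$, on $\PP^N$. Embed $X$ in the chart $y_0=1$ by
\begin{equation}\label{eq:embedding}
y_*=q(x)\,,\qquad y_\alpha=x^\alpha\,,
\end{equation}
and call the image $Y$. By Theorem~\ref{thm:translate}, a general linear function has $\Deg_p(X)$ critical points on $Y_\sm$. The equation $q(x-u)=c$ defines a hyperplane $H_{u,c}$. By Theorem~\ref{thm:STV}, it suffices to show that $H_{u,c}$ is transversal.

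Let $\ell_i$ be the linear form in the $y_\alpha$ that corresponds to $\partial_iq$. On $\overline Y\setminus Y$, all $y_\alpha$ with $|\alpha|<p-1$ vanish. So the equation of $H_{u,c}$ restricts there to $y_*-\sum_iu_i\ell_i$. The forms $y_*,\ell_1,\dots,\ell_n$ have no common zero on $\overline Y\setminus Y$, because $|x|^{p-1}=O(|\nabla q(x)|)$. Hence, for general $u$, the hyperplane is transversal to the strata at infinity. It is transversal to the strata of $Y$ as soon as $c$ is not a critical value of $q(x-u)$ on any of them.
\end{proof}

For projective varieties there is a formula in terms of $X$ itself rather than its cone. The last step of the proof adapts the covering argument of \cite{MRWproj}.

\begin{theorem}\label{thm:euler}
Let $X\subset\PP^{n-1}$ be any variety of dimension $m$, and let $G$ be a general hypersurface of degree $p-1$. Then
\[
\Deg_p(X)=\sum_k(p-2)^{k+1}\delta_k(X)+(-1)^m\chi\big(\Eu_X|_{X\setminus(Q\cup G)}\big)\,.
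\]
\end{theorem}

\begin{proof}
If $X\subset Q$, then $q$ vanishes on $\widehat X$. Theorem~\ref{thm:translate} and Corollary~\ref{cor:count}(2) then give $\Deg_p(X)=N_{p-1}(0)=B_X(p-2)$, as claimed. So assume $X\not\subset Q$, and let $G=\V(g)$. Corollary~\ref{cor:count}(1), applied to $\widehat X$, gives
\[
\mu(q+g)=\Deg_p(X)\,,\qquad\mu(g)=B_X(p-2)\,.
\]
We split $\mu(q+g)$ into the contributions of $x=0$ and of $x\ne0$.

The set $\Lambda_X\cap\Gamma_{\nabla g}$ is finite and its projection to $\widehat X$ is stable under scaling, so it lies over $x=0$. By conservation of number, for small $\varepsilon\neq0$ the points of $\Lambda_X\cap\Gamma_{\nabla(\varepsilon q+g)}$ with $|x|<1$ have total multiplicity $B_X(p-2)$. The automorphism $(x,\xi)\mapsto(x/\varepsilon,\varepsilon^{2-p}\xi)$ preserves $\Lambda_X$ and carries $\Gamma_{\nabla(q+g)}$ to $\Gamma_{\nabla(\varepsilon q+g)}$. For small $\varepsilon$ it moves all intersection points with $x\ne0$ out of $\{|x|<1\}$. So $x=0$ contributes $B_X(p-2)$ to $\mu(q+g)$.

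Next apply Lemma~\ref{lem:general} to $M_q$, to the gradients of the forms of degree $p-1$, and to $U=\C^n\setminus\{0\}$. It shows that the other intersection points have multiplicity one and lie over $\widehat X_\sm\cap\{q\ne0\}$. At such a point, the derivative in the radial direction gives
\begin{equation}\label{eq:radial}
p\,q(x)+(p-1)\,g(x)=0\,,
\end{equation}
so $g(x)\ne0$ as well. Each point of $X_\sm\setminus(Q\cup G)$ has exactly one representative $x$ that satisfies \eqref{eq:radial}. At this representative, the function $\phi=g^p/q^{p-1}$ satisfies
\[
d\log\phi=\frac pg\,d(q+g)\,.
\]
Hence the contribution of $x\ne0$ is the number $\lambda$ of critical points of $\phi$ on $X_\sm\setminus(Q\cup G)$.

The set $Y=\widehat X\cap\{q=1\}$ is an \'etale cover of $X\setminus Q$ of degree $p$. On $Y$ we have $x_i=x_iq^{p-2}$, and the right side is a form of degree $(p-1)^2$. So the monomials of degree $p-1$ define a closed embedding of $Y$ in an affine space, and the image misses the origin. In this embedding $g$ is a general linear form, and the hyperplane $\{g=0\}$ is transversal by Bertini's theorem. In particular, $0$ is not a critical value of $g$ on $Y_\sm$. As $\phi=g^p$ on $Y$, the function $g$ has $p\lambda$ critical points on $Y_\sm$. Theorem~\ref{thm:STV} gives
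\[
p\lambda=(-1)^m\chi\big(\Eu_Y|_{Y\setminus\{g=0\}}\big)=p\,(-1)^m\chi\big(\Eu_X|_{X\setminus(Q\cup G)}\big)\,.\qedhere
\]
\end{proof}

We now complement the upper bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Every variety $X\subset\C^n$ satisfies $\Deg_p(X)\ge B_X(p-2)$. For $p\ge3$, equality holds if and only if there is a constant $C$ such that
\begin{equation}\label{eq:growth}
|q(x)|\le C\,(1+|x|)^{p-1}\qquad\text{for all }x\in X\,.
\end{equation}
For a projective variety, this condition means $X\subset Q$.
\end{theorem}

\begin{proof}
A general polynomial $g$ of degree at most $p-1$ has $B_X(p-2)$ nondegenerate critical points on $X_\sm$. They persist for $g+\varepsilon q=\varepsilon(q+g/\varepsilon)$ with $\varepsilon\ne0$ small. The inequality follows from Corollary~\ref{cor:count}(3) and Theorem~\ref{thm:translate}.

Let $d=\dim X$, and suppose that \eqref{eq:growth} holds. In the embedding \eqref{eq:embedding}, the closure $\overline Y$ then misses the point where all $y_\alpha$ vanish. So a general polynomial $g$ of degree at most $p-1$ defines a transversal hyperplane, and $\Deg_p(X)=(-1)^d\chi(\Eu_X|_{X\setminus\{g=0\}})$. By Theorem~\ref{thm:STV} for the embedding by the $y_\alpha$ alone, this number is $N_{p-1}(0)=B_X(p-2)$.

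Now suppose that $p\ge3$ and that \eqref{eq:growth} fails. We construct one more critical point near infinity. Let $\widetilde X$ be the normalization of the closure of $X$ in $\PP^n$, and let $x_0=0$ be the hyperplane at infinity. The rational section $q/x_0$ of $\mathcal O(p-1)$ is unbounded on $\widetilde X$. By normality, it has a pole along a prime divisor $E$, which maps finitely to the hyperplane at infinity. Replace $x_1,\dots,x_n$ by general linear coordinates. At a general point of $E$, there are then local analytic coordinates $(\tau,y)$ on $\widetilde X$ with
\[
x_1=\tau^{-k}\,,\qquad y=(x_2/x_1,\dots,x_d/x_1)\,,
\]
for some $k\ge1$. Denote this point by $(0,y^0)$. The nearby points with $\tau\ne0$ lie in $X_\sm$.

Put $b=k(p-1)$. Then $q=\tau^{-a}v(\tau,y)$ with $a>b$ and $v(0,y^0)\ne0$. A polynomial $g$ of degree at most $p-1$ has the form $\tau^{-b}\gamma(\tau,y)$ with $\gamma$ holomorphic. Any polynomial in $y$ of degree at most $p-1$ occurs as $\gamma(0,y)$. Since $p\ge3$, we can therefore prescribe the $2$-jet of $\gamma(0,y)$ at $y^0$. Substituting $\tau=\sigma\theta$ in $\sigma^b(\sigma^{a-b}q+g)$ gives
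\[
\Psi_\sigma(\theta,y)=\theta^{-a}v(\sigma\theta,y)+\theta^{-b}\gamma(\sigma\theta,y)\,,
\]
which is holomorphic near $(\sigma,\theta,y)=(0,1,y^0)$.

Choose $g$ so that $\gamma=-\frac abv$ and $d_y\gamma=-d_yv$ at $(0,y^0)$. Then $(1,y^0)$ is a critical point of $\Psi_0$, and $\partial_\theta^2\Psi_0=a(a-b)v(0,y^0)\ne0$ there. The block of second derivatives in $y$ can still be chosen freely, so we can make this critical point nondegenerate. It persists under small changes of $g$, so we may also assume that $g$ is general. For small $\sigma\ne0$, the function $\sigma^{a-b}q+g$ then has a nondegenerate critical point that tends to infinity as $\sigma\to0$. It has $B_X(p-2)$ more near the critical points of $g$. Hence $\Deg_p(X)>B_X(p-2)$ by Corollary~\ref{cor:count}(3).
\end{proof}

The assumption $p\ge3$ is needed. For $p=2$, a tangent line to the conic $Q\subset\PP^2$ has degree $0=B_X(0)$ by Theorem~\ref{thm:euler}, although it does not lie in $Q$.

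We close with two applications to smooth projective varieties. Let $\eta$ be the hyperplane class and $c(X)$ the total Chern class. The classical relations between polar and Chern classes, as used in the proof of \cite[Theorem 5.6]{KKS}, give
\begin{equation}\label{eq:chern}
B_X(t)=\sum_{k=0}^m(-1)^k\deg(c_k(X))\big[(t+1)^{m+1-k}-1\big]=(-1)^m\int_X\frac{t\,c(X)}{(1+\eta)(1+(t+1)\eta)}\,.
\end{equation}
The case $p=2$ of the next result is \cite[Corollary 6.3]{AH}.

\begin{corollary}\label{cor:isolated}
Let $X\not\subset Q$ be smooth and projective of dimension $m\ge1$. Suppose that the scheme $X\cap Q$ has only isolated singularities, and let $\mu$ be the sum of their Milnor numbers. Then, for a general hyperplane $H$,
\[
\Deg_p(X)=B_X(p-1)-\mu=(-1)^m(p-1)\,\chi\big(X\setminus(Q\cup H)\big)+(p-2)\,\mu\,.
\]
\end{corollary}

\begin{proof}
The Euler characteristic of $X\cap Q$ is that of a smooth divisor in the same class plus $(-1)^m\mu$; see \cite{Pa}. A general hypersurface $G_e$ of degree $e$ avoids the singular points and is transversal to $X$ and to $X\cap Q$. Adjunction and inclusion-exclusion give
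\[
(-1)^m\chi\big(X\setminus(Q\cup G_e)\big)=(-1)^m\int_X\frac{c(X)}{(1+p\eta)(1+e\eta)}-\mu\,.
\]
By \eqref{eq:chern}, the first term on the right is $B_X(p-1)-B_X(p-2)$ for $e=p-1$, and it is $B_X(p-1)/(p-1)$ for $e=1$. Now use Theorem~\ref{thm:euler}.
\end{proof}

The term $(p-2)\mu$ measures the failure of the formula in \cite[Proposition 5.14]{KKS} at isolated tangencies. For $2\times2$ matrices of rank one, $X\cap Q$ consists of $p$ lines from each ruling and has $p^2$ nodes. This gives the count in Example~\ref{ex:intro}. Larger formats have tangency loci of positive dimension, and Theorem~\ref{thm:euler} covers them too. For $p=2$, the next formula counts the singular vector tuples of a general tensor, whose number was found by Friedland and Ottaviani \cite{FO}.

\begin{corollary}
Let $X=\PP^{n_1-1}\times\dots\times\PP^{n_k-1}$, with $k\ge2$ and all $n_i\ge2$, be the variety of tensors of rank one with the entrywise $p$-norm. Put $m=\sum_i(n_i-1)$ and $\eta=\eta_1+\dots+\eta_k$. Then $\deg_p(X)$ is the coefficient of $\eta_1^{n_1-1}\cdots\eta_k^{n_k-1}$ in
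\[
(-1)^m\,\frac{\prod_i(1+\eta_i)^{n_i}}{1+(p-1)\eta}\left(\frac{p-2}{1+\eta}+\frac1{\prod_i(1+p\eta_i)}\right).
\]
\end{corollary}

\begin{proof}
Since $X$ is smooth and not linear, it is not a projective cone. So $\deg_p(X)=\Deg_p(X)$ by Lemma~\ref{lem:mult}. The value of $q$ on $a_1\otimes\dots\otimes a_k$ is the product of the Fermat forms of the vectors $a_i$. Hence $X\cap(Q\cup G)$ is a normal crossing union of smooth divisors of classes $p\eta_1,\dots,p\eta_k$ and $(p-1)\eta$. Its complement has Euler characteristic
\[
\int_X\frac{c(X)}{(1+(p-1)\eta)\prod_i(1+p\eta_i)}\,,\qquad\text{where }c(X)=\prod_i(1+\eta_i)^{n_i}\,.
\]
Combine this with Theorem~\ref{thm:euler} and with \eqref{eq:chern} for $t=p-2$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:translate}, \ref{thm:main}, \ref{thm:affine}, \ref{thm:euler} and \ref{thm:lower} use only that $q$ is a form of degree $p$ whose gradient vanishes only at the origin. These theorems therefore hold for every such form, with critical points counted with multiplicity. This includes weighted $p$-norms and all the sign choices that arise for odd $p$.
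\end{remark}

\end{document}
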